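\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OmCh}{\Omega_{\mathrm{Ch}}}
\newcommand{\tCh}{\tau_{\mathrm{Ch}}}
\newcommand{\pri}{\mathfrak{p}}
\newcommand{\mxi}{\mathfrak{m}}
\newcommand{\psb}[1]{[\![#1]\!]}
\newcommand{\ot}{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

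\begin{document}
\title{Characters and torsion for Chern approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a prime $p$, a finite group $G$, and an even periodic cohomology
theory $E$ of height $n$, such as Morava $E$-theory.
Strickland~\cite{st:cag} introduced a ring $C(E,G)$ generated by symbols
for the Chern classes of the representations of $G$, subject only to the
relations forced by sums, tensor products and exterior powers.  It comes
with a map $\theta^*\colon C(E,G)\to E^0BG$.  His main general theorem
\cite[Theorem 11.4]{st:cag} provides a character map
\[ \tCh\colon L\ot C(E,G)\to\Map(\OmCh(G),L), \]
and shows that it is surjective with nilpotent kernel.  Here $L$ is the
rational coefficient ring of Hopkins, Kuhn and Ravenel~\cite{hkr}, and
$\OmCh(G)$ is a finite set defined by the representation theory of $G$.
There is a map $\kappa\colon\Omega(G)\to\OmCh(G)$ from the set of
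conjugacy classes of homomorphisms $\Z_p^n\to G$.  In the examples that
Strickland worked out, $\theta^*$ is an isomorphism whenever $\kappa$ is a
bijection.

We will prove that $\tCh$ is always an isomorphism.  More precisely, the
integral form of $\tCh$ has nilpotent kernel, and its kernel and cokernel
are killed by an explicit power of $p$ which depends on $G$ but not on $E$
or $n$.  For Morava $E$-theory, it follows that $\kappa$ is bijective if
and only if $\theta^*$ is a rational isomorphism, if and only if
$\spec(\theta^*)$ is a universal homeomorphism.

One would then like to know whether $C(E,G)$ is actually free over $E^0$,
and whether $\theta^*$ is an isomorphism whenever $\kappa$ is bijective.
We answer both questions for Morava $E$-theory at every prime and every
height.  When $n=1$, we have $C(E,G)=E^0BG$ for all finite groups.  When
$n\geq2$, both answers are negative, even for $p$-groups.  There is a
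$p$-group for which $\kappa$ is bijective and $\theta^*$ is not injective,
and for every $m$ there is a $p$-group for which $C(E,G)$ contains a copy
of $E^0/p^m$.  Thus the power of $p$ in the character theorem must depend
on $G$, although we do not claim that ours is the smallest possible.

The closest earlier work after~\cite{st:cag} is that of
Schuster~\cite{sc:kca}.  He showed that the Morava $K$-theory of several
$2$-groups agrees with its Chern approximation, and that this fails in a
$3$-primary example (the nonabelian group of order $27$ and exponent $3$,
at height two).  Theorem~\ref{thm-inexact} extends that example to all
primes and all heights $n\geq2$.  Our use of a single Adams operation to
rigidify divisors was suggested by Tanabe's calculation for finite general
linear groups~\cite{ta:mkc}; see also~\cite{hms}.  Our description of the
primes of $C(E,G)$ is parallel to results of Greenlees and
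Strickland~\cite{grst:vlc} for $E^0BG$, and of Green and
Leary~\cite{grle:scs} for the Chern subring in ordinary cohomology.

Section~\ref{sec-notation} collects what we need from~\cite{st:cag}.  In
Section~\ref{sec-traces} we study traces of functions on divisors, and in
Section~\ref{sec-char} we use them to prove the character theorem
(Theorem~\ref{thm-char}).  Section~\ref{sec-primes} deals with prime
ideals and with $\spec(\theta^*)$, and Section~\ref{sec-one} with height
one.  We then introduce a family of $p$-groups of class two
(Section~\ref{sec-groups}).  Its small members show that $\theta^*$ need
not be injective (Section~\ref{sec-inexact}), and its large members give
torsion of unbounded order (Section~\ref{sec-large}).

\section{Notation and conventions}\label{sec-notation}

We assume that $E$ is a commutative ring spectrum with $E^*$ concentrated
in even degrees and with a unit in $E^{-2}$.  We also assume that $E^0$ is
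a complete local Noetherian ring, whose residue field $K^0=E^0/\mxi$ has
characteristic $p$, and that the associated formal group $\GG$ has finite
height $n$ over $K^0$.  We call $E$ a \emph{Morava $E$-theory} if $K^0$ is
perfect and $\GG$ is a universal deformation, so that
$E^0=W(K^0)\psb{u_1,\ldots,u_{n-1}}$.  We fix a coordinate $x$ on $\GG$,
with formal group law $F$.  Tensor products of $E^0$-algebras are taken
over $E^0$ unless otherwise indicated.  Results of~\cite{st:cag} are
numbered as in the arXiv version.

Let $S$ be a complete local Noetherian ring with a local homomorphism
$E^0\to S$.  A \emph{divisor} $D$ of degree $r$ over $S$ is given by a
monic polynomial $f_D(t)\in S[t]$ that is congruent to $t^r$ modulo the
maximal ideal.  A point $b\in\GG(S)$ gives a divisor $[b]$ with equation
$t-x(b)$, and any divisor becomes a sum of these over a finite free
extension of $S$.  The divisors form a $\Lambda$-semiring $\Div^+(\GG)(S)$,
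in which $[b][b']=[b+b']$ and
\[ \lambda^k\Big(\sum_i[b_i]\Big)=
   \sum_{i_1<\cdots<i_k}[b_{i_1}+\cdots+b_{i_k}],\qquad
   \psi^k\Big(\sum_i[b_i]\Big)=\sum_i[kb_i]. \]
The same formulae make $\N[A]$ into a $\Lambda$-semiring for any Abelian
group $A$.

Let $R^+(G)$ be the $\Lambda$-semiring of complex representations of $G$.
The ring $C=C(E,G)$ is a finite local $E^0$-algebra, such that
$E^0$-algebra maps $C\to S$ correspond to $\Lambda$-semiring maps
$R^+(G)\to\Div^+(\GG)(S)$ \cite[Proposition 5.3 and Corollary 10.3]{st:cag}.
We write $V\mapsto D_V$ for the universal example.  Explicitly, let
$W_1,W_2,\ldots$ be the irreducible representations, and let $d_i$ be the
degree of $W_i$.  Take the power series ring over $E^0$ on the
coefficients $c_{ik}$ of generic divisors $D_i$ of degree $d_i$.  Then $C$
is the quotient obtained by imposing the equations
\begin{equation}\label{eq-relations}
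 D_iD_j=\sum_km_{ijk}D_k,\qquad \lambda^rD_i=\sum_jl^r_{ij}D_j,
\end{equation}
where the integers $m_{ijk}$ and $l^r_{ij}$ describe the decompositions of
$W_i\ot W_j$ and $\lambda^rW_i$.

Choose $v\geq1$ such that the exponent of $G$ divides $p^ve'$ for some $e'$
coprime to $p$, and put $\pi(x)=[p^v](x)$.  Put $\Theta=(\Q_p/\Z_p)^n$,
which we regard as the character group of $\Theta^*=\Z_p^n$, and let
$\Theta(j)$ be the kernel of $p^j$ on $\Theta$.  Let $\cD$ be the ring that
carries the universal level structure $\Theta(v)\to\GG(\cD)$; it is called
$D_v$ in~\cite{st:cag}.  We use the same symbol for $a\in\Theta(v)$ and for
its image in $\GG(\cD)$, and we put $x_a=x(a)$.  The ring $\cD$ is local,
it is finite and free over $E^0$, and for $j\leq v$ we have
\begin{equation}\label{eq-level}
 [p^j](t)=(\text{unit})\cdot\prod_{a\in\Theta(j)}(t-x_a)
 \quad\text{in }\cD\psb{t}.
\end{equation}
For Morava $E$-theory, $\cD$ is an integral domain and the elements $x_a$
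are distinct.  See~\cite{st:fsf} for these facts.  The ring $L$ is obtained
by taking the colimit over $v$ and inverting $p$; it is faithfully flat
over $\Q\ot E^0$.

The set $\OmCh(G)$ consists of the $\Lambda$-semiring maps
$u\colon R^+(G)\to\N[\Theta]$.  These preserve degrees and take values in
$\N[\Theta(v)]$ \cite[Section 11]{st:cag}.  Thus, if we put $B=\cD\ot C$,
each $u$ gives a $\cD$-algebra map $\chi_u\colon B\to\cD$.  Together these
give the \emph{integral character map}
\[ \chi\colon B\to\Map(\OmCh(G),\cD), \]
and $\tCh=L\ot_{\cD}\chi$.  The map $\kappa$ sends the class of
$\alpha\colon\Theta^*\to G$ to restriction along $\alpha$.  There is also a
natural map $\rho\colon\cD\ot E^0BG\to\Map(\Omega(G),\cD)$, which satisfies
$\rho\circ(1\ot\theta^*)=\kappa^*\circ\chi$ and becomes an isomorphism over
$L$; see~\cite[Theorem C]{hkr} and \cite[Section 11]{st:cag}.

\section{Traces}\label{sec-traces}

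\begin{definition}
 Let $D$ be a divisor of degree $r$ over $S$, so that
 $\cO_D=S\psb{x}/f_D(x)$ is free of rank $r$ over $S$.  For $g\in S\psb{x}$
 we write $\tr_D(g)\in S$ for the trace of multiplication by $g$ on $\cO_D$.
\end{definition}

If $D=\sum_i[b_i]$ then multiplication by $g$ has characteristic polynomial
$\prod_i(t-g(x(b_i)))$.  It follows for all $D$ that $f_{\psi^kD}$ is the
characteristic polynomial of $[k](x)$, and that
$\tr_{\psi^kD}(g)=\tr_D(g\circ[k])$.  We put $l=1+p^v$.

\begin{lemma}\label{lem-trace}
 Let $V$ be a representation of degree $r$, and let $D=D_V$, regarded as a
 divisor over $B$.  Then $\pi^r=0$ in $\cO_D$, and for all $g\in B\psb{x}$
 the element $\tr_D(\pi g)$ is killed by $\prod_{j=1}^{r-1}(l^j-1)$.
\end{lemma}
\begin{proof}
 In the representation ring we have $\psi^{p^ve'}V=r$ and
 $\psi^{le'}V=\psi^{e'}V$, as one sees from characters.  The operation
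 $\psi^{e'}$ is invertible on divisors, so $\psi^{p^v}D=r[0]$ and
 $\psi^lD=D$.  The first equation says that $\pi$ has characteristic
 polynomial $t^r$, so $\pi^r=0$ in $\cO_D$ by the Cayley--Hamilton theorem.
 The second gives $\tr_D(g\circ[l])=\tr_D(g)$ for all $g$.

 Now $[l](x)=x+_F\pi(x)$ is congruent to $x$ modulo $\pi$, and
 $\pi\circ[l]=[l]\circ\pi$ is congruent to $l\pi$ modulo $\pi^2$.  Thus
 \[ (\pi^jg)\circ[l]=l^j\pi^jg\pmod{\pi^{j+1}}. \]
 On taking traces, we find that $(l^j-1)\tr_D(\pi^jg)=\tr_D(\pi^{j+1}g')$
 for some $g'$.  Apply this for $j=1,\ldots,r-1$ in turn.
\end{proof}

Any element $h\in\cD\psb{x_1,\ldots,x_r}^{\Sigma_r}$ is a power series in
the elementary symmetric functions, so it can be evaluated at a divisor of
degree $r$ over $B$.  Let $J_r$ be the ideal of those symmetric series that
lie in the ideal $(\pi(x_1),\ldots,\pi(x_r))$ of $\cD\psb{x_1,\ldots,x_r}$,
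and put
\[ \nu_r=r!\prod_{j=1}^{r-1}(l^j-1). \]

\begin{proposition}\label{prop-J}
 If $V$ has degree $r$ and $h\in J_r$ then $\nu_r\,h(D_V)=0$ in $B$.
\end{proposition}
\begin{proof}
 Write $h=\sum_i\pi(x_i)h_i$ and sum over the action of $\Sigma_r$.  This
 gives $r!\,h=\sum_{w\in\Sigma_r}w(\pi(x_1)h')$, where
 $h'=\sum_i(1\;i)h_i$.  Let $h''$ be the sum of the translates of $h'$ under
 the stabiliser of $1$.  It is symmetric in $x_2,\ldots,x_r$, so it can be
 written as $\sum_{j<r}g_jx_1^j$ with each $g_j$ fully symmetric.  It follows
 that
 \[ r!\,h=\sum_jg_j\sum_i\pi(x_i)x_i^j,\qquad\text{so}\qquad
    r!\,h(D_V)=\sum_jg_j(D_V)\tr_{D_V}(\pi x^j). \]
 The claim now follows from Lemma~\ref{lem-trace}.
\end{proof}

The $p$-adic valuation satisfies $v_p(r!)\leq r-1$ and
$v_p(l^j-1)\leq v+1+v_p(j)$ (the extra $1$ is needed only when $p^v=2$).
We therefore have
\begin{equation}\label{eq-nu}
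 v_p(\nu_r)\leq(r-1)(v+3).
\end{equation}

\section{Generalised character theory}\label{sec-char}

\begin{theorem}\label{thm-char}
 Let $d$ be the largest of the degrees of the irreducible representations
 of $G$, let $d'$ be the sum of these degrees, and put
 \[ N=v(d+d')+4d. \]
 Then there is a $\cD$-linear map
 $\chi'\colon\Map(\OmCh(G),\cD)\to\cD\ot C(E,G)$ such that $\chi\chi'$ and
 $\chi'\chi$ are both multiplication by $p^N$.  In particular, the kernel
 and cokernel of $\chi$ are killed by $p^N$, and the map
 \[ \tCh\colon L\ot C(E,G)\to\Map(\OmCh(G),L) \]
 is an isomorphism.
\end{theorem}

We first need an integral form of Lagrange interpolation.  Put
$\ell(t)=\pi(t)/t$, and for $a\in\Theta(v)$ put
$\ell_a(x)=\ell(x-_Fx_a)\in\cD\psb{x}$.

\begin{lemma}\label{lem-lagrange}
 We have $\ell_a(x_a)=p^v$, and $\ell_a(x_b)=0$ for $b\neq a$.  Modulo
 $\pi(x)$, we have $(x-x_a)\ell_a=0$ and $\sum_a\ell_a=p^v$.
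\end{lemma}
\begin{proof}
 Clearly $\ell(0)=p^v$.  After cancelling $t$ in~\eqref{eq-level}, we see
 that $\ell(x_c)=0$ for $c\neq0$.  Next, $x-x_a$ is a unit multiple of
 $x-_Fx_a$, and $(x-_Fx_a)\ell_a=\pi(x-_Fx_a)=\pi(x)$.

 Finally, let $b$ be the tautological point of $\GG$ over $\cD\psb{x}/\pi$.
 As $p^vb=0$, the automorphism $z\mapsto b-z$ of the scheme $\GG$ preserves
 the kernel of $p^v$.  That kernel is the divisor $\sum_a[a]$, so
 $\sum_a[b-a]=\sum_a[a]$.  Taking the trace of $\ell$ on each side gives
 $\sum_a\ell_a(x)=\sum_a\ell(x_a)=p^v$ in $\cD\psb{x}/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-char}]
 The elements of degree $r$ in $\N[\Theta(v)]$ are the orbits
 $y\in\Theta(v)^r/\Sigma_r$.  For each of them we define a symmetric series
 \[ e_y=\sum_{(a_1,\ldots,a_r)\in y}\;\prod_{i=1}^r\ell_{a_i}(x_i). \]
 By Lemma~\ref{lem-lagrange}, this takes the value $p^{vr}$ at $y$ and
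 vanishes at all other orbits, and $\sum_ye_y=p^{vr}$ modulo $J_r$.  If $h$
 is symmetric then $h-h(y)$ lies in the ideal
 $(x_1-x_{a_1},\ldots,x_r-x_{a_r})$ for every $(a_1,\ldots,a_r)\in y$, so the
 lemma also gives $e_y\,(h-h(y))\in J_r$.

 Now let $P$ be the power series ring over $\cD$ on all the variables
 $c_{ik}$, so $B$ is a quotient of $P$.  Let $J\leq P$ be the ideal generated
 by the elements $h(D_i)$ for all $i$ and all $h\in J_{d_i}$.  As $\nu_{d_i}$
 divides $\nu_d$, Proposition~\ref{prop-J} shows that $\nu_dJ$ maps to zero
 in $B$.  Put $\Xi=\prod_i\Theta(v)^{d_i}/\Sigma_{d_i}$.  Each $y\in\Xi$
 gives an evaluation map $P\to\cD$, written $h\mapsto h(y)$, whose kernel is
 generated by the elements $c_{ik}-c_{ik}(y)$.  Put
 $e_y=\prod_ie_{y_i}(D_i)\in P$.  The previous paragraph shows that
 \begin{equation}\label{eq-e}
  e_y(y')=p^{vd'}\delta_{yy'},\qquad
  \sum_{y\in\Xi}e_y-p^{vd'}\in J,\qquad
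  e_y\,(h-h(y))\in J\quad\text{for all }h\in P.
 \end{equation}

 We can identify $\OmCh(G)$ with the set of those $y\in\Xi$ that
 satisfy~\eqref{eq-relations} in $\N[\Theta(v)]$.  Suppose that $y$ is not in
 this set, and let $H=H'$ be one of the equations that fails at $y$.  Here $H$
 and $H'$ are divisors over $P$, of degree at most
 $\max(d^2,2^d)\leq2^{d+1}$.  There is some $a\in\Theta(v)$ whose
 multiplicities on the two sides, when evaluated at $y$, differ by an integer
 $j$ with $0<|j|\leq2^{d+1}$.  The element
 $h=\tr_H(\ell_a)-\tr_{H'}(\ell_a)\in P$ maps to zero in $B$, and
 $h(y)=p^vj$.  By~\eqref{eq-e}, we have $\nu_dp^vje_y=0$ in $B$.

 Put $N'=N-vd'=vd+4d$.  By~\eqref{eq-nu} we have
 $N'\geq v_p(\nu_d)+v+d+1$, so $p^{N'}e_y=0$ in $B$ for all
 $y\notin\OmCh(G)$.  For any $h\in B$, it now follows from~\eqref{eq-e} that
 \[ p^Nh=p^{N'}\sum_{y\in\Xi}e_yh=p^{N'}\sum_{u\in\OmCh(G)}\chi_u(h)e_u. \]
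 Define $\chi'(\varphi)=p^{N'}\sum_u\varphi(u)e_u$.  We have just shown that
 $\chi'\chi=p^N$, and the first part of~\eqref{eq-e} gives $\chi\chi'=p^N$.
\end{proof}

\section{Prime ideals}\label{sec-primes}

Let $\pri$ be a prime ideal of $\cD$, and let $\Theta_\pri$ be the kernel of
the map $\Theta(v)\to\GG(\cD/\pri)$.  Over $\cD/\pri$, the series $[p](x)$
vanishes at the origin to order $p^t$ for some $t$ with $0\leq t\leq n$, so
$[p^j](x)$ vanishes to order $p^{tj}$.  By~\eqref{eq-level} we have
$|\Theta_\pri\cap\Theta(j)|=p^{tj}$ for all $j\leq v$.  Thus
$\Theta_\pri\simeq(\Z/p^v)^t$, and we can choose a splitting
\[ \Theta(v)=\Theta_\pri\oplus\Theta',\qquad\Theta'\simeq(\Z/p^v)^{n-t}. \]

\begin{proposition}\label{prop-points}
 Let $K$ be a field containing $\cD/\pri$.  Then every $\cD$-algebra map
 $B\to K$ is the reduction of $\chi_u$ for a unique $u\in\OmCh(G)$ that takes
 values in $\N[\Theta']$.
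\end{proposition}
\begin{proof}
 Let $S$ be the image of such a map, and let $V$ have degree $r$.
 By Lemma~\ref{lem-trace} and~\eqref{eq-level}, the polynomial $f_{D_V}(t)$
 divides $\prod_a(t-x_a)^r$.  Its image in $K[t]$ is therefore a product of
 factors $t-x_a$ with $a\in\Theta'$.  The elements $x_a$ for $a\in\Theta'$
 are distinct in $K$, so the map $\N[\Theta']\to\Div^+(\GG)(S)$ is an
 injective map of $\Lambda$-semirings.  The homomorphism
 $R^+(G)\to\Div^+(\GG)(S)$ lands in its image, and so lifts uniquely.
\end{proof}

\begin{corollary}\label{cor-nil}
 The kernel of $\chi$ is nilpotent.  If $E$ is a Morava $E$-theory, then
 $C(E,G)$ has rank $|\OmCh(G)|$ over $E^0$, and its torsion submodule is equal
 to its nilradical and is killed by $p^N$.
\end{corollary}
\begin{proof}
 By the proposition, every prime of the Noetherian ring $B$ contains
 $\ker(\chi)$.  For Morava $E$-theory, the target of $\chi$ is reduced and
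 torsion-free, and $C$ embeds in $B$.  Using Theorem~\ref{thm-char}, we see
 that the torsion submodule and the nilradical are both equal to
 $C\cap\ker(\chi)$, and that the rank is as stated.
\end{proof}

\begin{theorem}\label{thm-homeo}
 Suppose that $p$ is not nilpotent in $E^0$.  Then the following are
 equivalent:
 \begin{itemize}
  \item[(a)] The map $\kappa\colon\Omega(G)\to\OmCh(G)$ is a bijection.
  \item[(b)] The map $\Q\ot C(E,G)\to\Q\ot E^0BG$ is an isomorphism.
  \item[(c)] The map $\spec(E^0BG)\to\spec(C(E,G))$ is a universal
   homeomorphism.
 \end{itemize}
 If they hold, then $\ker(\theta^*)$ is nilpotent and is killed by $p^N$, and
 for any $z\in E^0BG$ the elements $p^jz$ and $z^{p^j}$ lie in the image of
 $\theta^*$ when $j$ is large.
\end{theorem}
\begin{proof}
 Theorem~\ref{thm-char} identifies $L\ot\theta^*$ with
 $\kappa^*\colon\Map(\OmCh(G),L)\to\Map(\Omega(G),L)$.  As $L$ is faithfully
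 flat over the nonzero ring $\Q\ot E^0$, we see that (a) is equivalent to (b)
 and is implied by (c).

 Now assume (a).  The ring $E^0BG$ is finite over $E^0$
 \cite[Corollary 4.4]{grst:vlc}.  To prove (c), it is thus enough to show that
 $\theta^*$ induces a bijection on $E^0$-algebra maps to $K$, for every
 algebraically closed field $K$ over $E^0$.  Extend the map $E^0\to K$ to
 $\cD$, let $\pri$ be the kernel, and choose $\Theta'$ as above.  Let
 $\Omega_K(G)$ be the set of those $\alpha\in\Omega(G)$ for which
 $\kappa(\alpha)$ takes values in $\N[\Theta']$.  From $\rho$ and $\theta^*$
 we obtain maps
 \[ \Omega_K(G)\to\Hom(E^0BG,K)\to\Hom(C,K). \]
 The composite is bijective by (a) and Proposition~\ref{prop-points}, so we
 need only show that the first map is surjective.  This is true for Abelian
 groups, where $\theta^*$ and $\kappa$ are isomorphisms
 \cite[Theorem 7.1 and Example 11.5]{st:cag}.  In general, consider the
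 restriction map $E^0BG\to\prod_AE^0BA$, where $A$ runs over the Abelian
 subgroups.  It is finite, and its kernel is nilpotent.  (This is the standard
 argument of~\cite{hkr,grst:vlc}: the flag manifold $Y$ of a faithful
 representation is a finite $G$-complex with Abelian stabilisers, and $E^0BG$
 embeds in $E^0(EG\times_GY)$.)  Every map $E^0BG\to K$ therefore factors
 through some $E^0BA$, and so comes from an element of $\Omega_K(A)$.  By
 naturality it comes from an element of $\Omega_K(G)$, which proves (c).

 Next, the equation $\rho\circ(1\ot\theta^*)=\kappa^*\circ\chi$ shows that
 $\ker(\theta^*)\leq\ker(\chi)$, which gives the claims about the kernel.
 By (b) and finiteness, there exists $i$ such that $p^iE^0BG$ lies in the image
 of $\theta^*$.  In characteristic $p$, some power of Frobenius factors through
 any finite universal homeomorphism (see~\cite{ke:uh}, for example), so
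 $z^{p^j}=\theta^*(z')\pmod p$ for some $j$ and $z'$.  It follows that
 $z^{p^{i+j}}=\theta^*(z')^{p^i}\pmod{p^i}$, so $z^{p^{i+j}}$ lies in the image.
\end{proof}

\section{The height one case}\label{sec-one}

The following result was proved for $p$-groups and $E=KU_p$ in
\cite[Theorem 8.1]{st:cag}.  The general case comes from combining the
argument given there with the results of Section 9 of the same paper.

\begin{theorem}\label{thm-one}
 If $E$ is a Morava $E$-theory of height one, then for every finite group $G$
 the map $\theta^*\colon C(E,G)\to E^0BG$ is an isomorphism of free
 $E^0$-modules.
\end{theorem}
\begin{proof}
 First take $E=KU_p$, and choose the coordinate so that $1+x$ is
 multiplicative.  The rule $\xi(V)=\tr_{D_V}(1+x)$ defines a ring map
 $\xi\colon R(G)\to C$.  Let $I\leq R(G)$ be the kernel of restriction to a
 Sylow $p$-subgroup.  By \cite[Propositions 9.1 and 9.7]{st:cag}, we have
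 $D_V=D_{V'}$ whenever $V-V'\in I$, and $E^0BG$ is the free module
 $\Z_p\ot_\Z R(G)/I$.  We thus get a map $\xi\colon E^0BG\to C$, and
 $\theta^*\xi=1$ by the splitting principle.  Moreover, $\xi(\lambda^jV)$ is
 the $j$'th elementary symmetric function of the values of $1+x$ on $D_V$.  The
 coefficients of $f_{D_V}$ are integer combinations of these functions, and
 they generate $C$.  Thus $\xi$ is surjective, and so is inverse to $\theta^*$.

 In general, let $E'$ be the height one Morava $E$-theory whose residue field is
 the algebraic closure of $K^0$.  There are ring maps $KU_p\to E'\leftarrow E$,
 which are faithfully flat on coefficients.  The formation of $C(E,G)$ commutes
 with these extensions, because of its presentation and its finiteness.  So does
 that of $E^0BG$: as $K(1)^*BG$ has finite rank and is concentrated in even
 degrees, the modules involved are free, and this can be checked modulo $p$.
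 The theorem thus passes from $KU_p$ to $E'$, and descends to $E$.
\end{proof}

\section{A family of $p$-groups}\label{sec-groups}

\begin{definition}
 Let $q$ be a power of $p$, put $M=(\Z/q)^r$, and let $A$ be the Abelian group
 whose character group is $A^*=M\times M$.  Let $\sigma$ be the automorphism of
 $A$ that acts on $A^*$ by $(s,t)\mapsto(s,t+s)$.  It has order $q$, and we put
 $G(q,r)=A\rtimes\langle\sigma\rangle$.
\end{definition}

Write $G=G(q,r)$.  The annihilator $Z\leq A$ of $0\times M$ is equal to
$A^\sigma$ and to $[\sigma,A]$, and it is both the centre and the commutator
subgroup of $G$.  Let $\epsilon$ be a faithful character of $G/A$.  For
$s,t\in M$, let $\mu_t$ be the character of $G$ that is trivial on $\sigma$ and
restricts to $(0,t)$ on $A$, and put $V_s=\ind_A^G(s,0)$.  The restriction of
$V_s$ to $A$ is the sum of the characters $(s,js)$ for $j\in\Z/q$, so the
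projection formula gives
\begin{equation}\label{eq-V}
 V_0=\sum_{j\in\Z/q}\epsilon^j,\qquad
 \epsilon V_s=\mu_sV_s=V_s,\qquad
 V_sV_{s'}=V_{s+s'}\sum_{j\in\Z/q}\mu_{js'}.
\end{equation}
When $q=p$, the irreducible representations are the $\epsilon^i\mu_t$ and the
$\mu_tV_s$ with $s\neq0$.

For odd $p$, the group $G(p,1)$ is extraspecial of order $p^3$ and exponent $p$.
For $s\neq0$ and $0<k<p$ we then have
\begin{equation}\label{eq-lambda}
 \psi^kV_s=V_{ks},\qquad
 \lambda^kV_s=\frac1p\binom pkV_{ks},\qquad\lambda^pV_s=1
\end{equation}
by \cite[Proposition 15.4]{st:cag}.

For $G(2,2)$, we write $s_1,s_2,s_3$ for the nonzero elements of $M$.  The
representations $V_{s_1}$ and $V_{s_2}$ identify $G(2,2)$ with the group of
pairs of signed $2\times2$ permutation matrices having the same underlying
permutation.  This is the wreath product $(C_2\times C_2)\wr C_2$, of order
$32$.  We have $\lambda^2V_s=\epsilon\mu_s$.

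\begin{lemma}\label{lem-inj}
 For $G=G(p,r)$, the map $\kappa$ is injective.
\end{lemma}
\begin{proof}
 If $\kappa(\alpha)=\kappa(\alpha')$ then $\alpha(w)$ is conjugate to
 $\alpha'(w)$ for every $w\in\Theta^*$.  Thus $\alpha'=\delta\alpha$ for a
 homomorphism $\delta\colon\Theta^*\to Z$ with $\delta(w)\in[G,\alpha(w)]$.

 Suppose that $\alpha$ lands in $A$, and put $\beta(w)=[\sigma,\alpha(w)]$.
 Then $\delta(w)$ is always a power of $\beta(w)$.  This means that $\delta$ is
 the composite of $\beta$ with an endomorphism of the image of $\beta$ for which
 every vector is an eigenvector.  That endomorphism is a scalar $j$, and
 $\alpha'=\sigma^j\alpha\sigma^{-j}$.

 Suppose instead that some element $g=\alpha(w_0)$ lies outside $A$.  Its
 centraliser is $\langle g\rangle Z$, so the image of $\alpha$ in $G/Z$ is
 generated by $g$.  Choose $h$ with $\delta(w_0)=[h,g]$.  The homomorphisms
 $\delta$ and $[h,\alpha(-)]$ both factor through this image and agree at $w_0$,
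 so they are equal, and $\alpha'=h\alpha h^{-1}$.
\end{proof}

\begin{lemma}\label{lem-odd}
 Let $p$ be odd and $G=G(p,1)$.  Suppose that $u\in\OmCh(G)$, with
 $u(\epsilon)=[a_1]$ and $u(\mu_1)=[a_2]$.  Then there exist $a,b\in\Theta(1)$
 such that $\langle a_1,a_2\rangle=\langle a\rangle$ and
 $u(V_1)=\sum_{j\in\Z/p}[b+ja]$.  Moreover, $u$ lies in the image of $\kappa$.
\end{lemma}
\begin{proof}
 The element $u(V_1)\in\N[\Theta(1)]$ has degree $p$ and is invariant under
 translation by $\langle a_1,a_2\rangle$.  If this group is nontrivial, it must
 have order $p$, and $u(V_1)$ must be the sum of one of its cosets.  If it is
 trivial then $u(V_1)u(V_{-1})=p^2[0]$, which forces $u(V_1)=p[b]$ for some $b$.

 Write $a_i=k_ia$ with $(k_1,k_2)\neq(0,0)$ in $(\Z/p)^2$, and let $\zeta$ be a
 primitive $p$'th root of unity.  Choose $g\in G$ with
 $\epsilon(g)=\zeta^{k_1}$ and $\mu_1(g)=\zeta^{k_2}$.  On
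 $\langle g\rangle\times Z$, the representation $V_1$ is the regular
 representation of $\langle g\rangle$ tensored with a faithful character of $Z$.
 Let $\alpha\colon\Theta^*\to\langle g\rangle\times Z$ pull this character back
 to $b$, and the character $g\mapsto\zeta$ back to $a$.  Then $\kappa(\alpha)$
 agrees with $u$ on $\epsilon$, $\mu_1$ and $V_1$, and so everywhere,
 by~\eqref{eq-lambda}.
\end{proof}

\begin{remark}
 Lemma~\ref{lem-odd} is also contained in
 \cite[Theorem 15.6 and Lemma 15.7]{st:cag}.  The failure of surjectivity
 discussed there occurs only for extraspecial groups of order at least $p^5$.
\end{remark}

\begin{lemma}\label{lem-two}
 Let $p=2$ and $G=G(2,2)$.  Suppose that $u\in\OmCh(G)$, with
 $u(\epsilon)=[a]$.  If $a\neq0$, then $u(V_{s_i})=[b_i]+[b_i+a]$ for some
 elements $b_i$ with $b_3=b_1+b_2$.  In all cases, $u$ lies in the image of
 $\kappa$.
\end{lemma}
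\begin{proof}
 Write $u(\mu_t)=[\beta(t)]$ and $u(V_{s_i})=[b_i]+[b'_i]$.  The latter element
 is invariant under translation by $a$ and $\beta(s_i)$, and
 $b_i+b'_i=a+\beta(s_i)$.  As $V_{s_3}$ is a summand of $V_{s_1}V_{s_2}$, we can
 choose the labels so that $b_3=b_1+b_2$.

 Suppose that $a=0$.  We claim that $b'_i=b_i+\beta(s_i)$ and $2b_i=0$.  If
 $\beta(s_i)\neq0$ this follows from translation invariance and the formula for
 $b_i+b'_i$.  Otherwise, it follows from the equation $u(V_{s_i})^2=4[0]$.  There
 is thus a homomorphism $A^*\to\Theta$ sending $(s_i,0)$ to $b_i$ and $(0,t)$ to
 $\beta(t)$.  Its dual $\alpha\colon\Theta^*\to A$ satisfies $\kappa(\alpha)=u$.

 Now suppose that $a\neq0$.  Translation invariance gives $b'_i=b_i+a$ and then
 $2b_i=\beta(s_i)\in\{0,a\}$.  For $i=1,2$ we define a homomorphism $\alpha_i$
 from $\Theta^*$ to signed permutation matrices, as follows.  If $2b_i=0$, let
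 $\alpha_i(w)$ be $b_i(w)\in\{\pm1\}$ times the permutation matrix of sign
 $a(w)$.  If $2b_i=a$, let $\alpha_i(w)$ be the rotation of the plane given by
 the fourth root of unity $b_i(w)$.  In either case the underlying permutation
 has sign $a(w)$, and the resulting representation of $\Theta^*$ is
 $[b_i]+[b_i+a]$.  Thus $\alpha=(\alpha_1,\alpha_2)$ maps to $G$, and
 $\kappa(\alpha)$ agrees with $u$ on $\epsilon$, $V_{s_1}$ and $V_{s_2}$.  It
 also agrees on $V_{s_3}$, by the first claim of the lemma applied to both maps,
 and on $\mu_{s_i}=\epsilon\lambda^2V_{s_i}$.  So $\kappa(\alpha)=u$.
\end{proof}

\section{Missing relations}\label{sec-inexact}

From now on, $E$ is a Morava $E$-theory of height $n\geq2$.

\begin{theorem}\label{thm-inexact}
 Put $G=G(p,1)$ if $p$ is odd, and $G=G(2,2)$ if $p=2$.  Then $\kappa$ is a
 bijection, but $C(E,G)$ has nonzero $p$-torsion and the map
 $\theta^*\colon C(E,G)\to E^0BG$ is not injective.  Moreover, the dimension of
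 $C(E,G)/\mxi$ over $K^0$ is strictly greater than the rank of $K(n)^*BG$.
\end{theorem}

We will produce torsion elements by the following method.  Let $C'$ be an
algebra over $C$ (or over $B$) that is free of finite rank as a module.  For
$u\in\OmCh(G)$, let $C'_u$ be the $\cD$-algebra obtained from it by base change
along $\chi_u$.

\begin{lemma}\label{lem-method}
 If $z\in C'$ maps to zero in $C'_u$ for all $u$, then $p^Nz=0$.
\end{lemma}
\begin{proof}
 The coordinates of $z$ with respect to a basis lie in $\ker(\chi)$, so
 Theorem~\ref{thm-char} applies.
\end{proof}

\subsection{Odd primes}

Let $G=G(p,1)$ with $p$ odd.  Put $D=D_{V_1}$ and $C'=\cO_D$, and let $\xi$ be
the tautological point of $D$ over $C'$.  Let $\delta\in C'$ be the coefficient
of $t$ in the equation of the translated divisor $[-\xi]D$.  This is the
$(p-1)$'st elementary symmetric function of the roots.  Write
$D_\epsilon=[a_1]$ and $D_{\mu_1}=[a_2]$, and put
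\[ \delta_i=\prod_{j=1}^{p-1}x(ja_i),\qquad
   z=(\delta-\delta_1)(\delta-\delta_2)\in C'. \]

\begin{proposition}\label{prop-odd}
 We have $p^Nz=0$ and $z\neq0$.
\end{proposition}
\begin{proof}
 Take $u\in\OmCh(G)$, with $a$ and $b$ as in Lemma~\ref{lem-odd}.  If $a\neq0$
 then the equation of $u(V_1)$ has distinct roots in the domain $\cD$, so $C'_u$
 embeds in a product of copies of $\cD$ by sending $\xi$ to the points $b+ja$.
 At each of these points $[-\xi]D$ becomes $\sum_j[ja]$, so $\delta$ becomes
 $\prod_{j\neq0}x(ja)$.  One of the elements $a_i$ generates $\langle a\rangle$,
 and for that $i$ we have $\delta=\delta_i$ in $C'_u$.  If $a=0$, then in $C'_u$
 we have $\delta_1=\delta_2=0$ and $\delta=p\,x(b-\xi)^{p-1}$ and
 $x(b-\xi)^p=0$, so $z=\delta^2=0$.  Lemma~\ref{lem-method} now gives $p^Nz=0$.

 Next, put $S=K^0[w]/w^{2p-1}$ and define $c\in\GG(S)$ by $x(c)=w$.  As
 $p^n\geq p^2\geq2p-1$, we have $pc=0$.  Put $H=\sum_{j\in\Z/p}[jc]$.  From the
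 corresponding identities in $\N[\Z/p]$, we obtain
 \[ H^2=pH,\qquad\lambda^kH=\frac1p\binom pkH\quad(0<k<p),\qquad
    \lambda^pH=[0]. \]
 We have $x(jc)=jw\pmod{w^2}$ and $\sum_jj=0\pmod p$, so all the coefficients of
 $f_H$ apart from the leading one are divisible by $w^2$.  Their $p$'th powers
 vanish, so $f_H(t)^p=t^{p^2}$, or in other words $pH=p^2[0]$.

 By comparison with~\eqref{eq-V} and~\eqref{eq-lambda}, there is a
 $\Lambda$-semiring map $R^+(G)\to\Div^+(\GG)(S)$ sending every one-dimensional
 representation to $[0]$, and $V_s$ to $H$ for all $s\neq0$.  Extend the
 resulting map $C\to S$ over $C'$ by sending $\xi$ to the point $0$ of $H$.  Then
 $\delta_i$ maps to $0$ and $\delta$ maps to a unit multiple of $w^{p-1}$.  So
 $z$ maps to a unit multiple of $w^{2p-2}$, which is nonzero.
\end{proof}

\subsection{The prime $2$}

Let $G=G(2,2)$.  Write $D_\epsilon=[a]$, and let $f_i$ be the equation of the
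divisor of $V_{s_i}$.  Put $C'=C[x_1,x_2]/(f_1(x_1),f_2(x_2))$ and
\[ z=x(a)\,f_3(x_1+_Fx_2)\in C'. \]

\begin{proposition}\label{prop-two}
 We have $2^Nz=0$ and $z\neq0$.
\end{proposition}
\begin{proof}
 Take $u\in\OmCh(G)$.  If $u(\epsilon)=[0]$ then $x(a)=0$ in $C'_u$.  Otherwise,
 Lemma~\ref{lem-two} shows that each of $f_1$ and $f_2$ has distinct roots in
 $\cD$, so $C'_u$ embeds in $\cD^4$.  It also shows that the formal sum of a root
 of $f_1$ and a root of $f_2$ is a root of $f_3$.  Thus $z=0$ in $C'_u$ in both
 cases, and so $2^Nz=0$.

 Next, put $S=K^0[w,y]/(w^2,y^4)$, and let $b$ and $c$ be the points with
 coordinates $w$ and $y$.  As $n\geq2$ we have $2b=2c=0$.  Put $H=[0]+[b]$ and
 $H'=[c]H$.  Both are invariant under translation by $b$, and
 $\lambda^2H=\lambda^2H'=[b]$.  As $(t+w)^2=t^2$ and $(t+y)^4=t^4$, we have
 $2H=4[0]$ and $2H'=4[c]=4[0]$.  It follows that
 \[ H^2=HH'=(H')^2=2H=2H'. \]
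 By comparison with~\eqref{eq-V}, there is a $\Lambda$-semiring map with
 \[ \epsilon\mapsto[b],\qquad\mu_t\mapsto[0],\qquad
    V_0,V_{s_1},V_{s_2}\mapsto H,\qquad V_{s_3}\mapsto H'. \]
 Extend the resulting map $C\to S$ over $C'$ by sending $x_1$ and $x_2$ to zero.
 Then $z$ maps to $wy(y+_Fw)=wy^2\neq0$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm-inexact}}

The map $\kappa$ is bijective by Lemmas~\ref{lem-inj}, \ref{lem-odd}
and~\ref{lem-two}.  As $C'$ is free over $C$, Propositions~\ref{prop-odd}
and~\ref{prop-two} show that $C$ has nonzero $p$-torsion.  On the other hand,
$K(n)^*BG$ is concentrated in even degrees, by~\cite{teya} for groups of order
$p^3$ and by~\cite{hu:wp,hkr} for the wreath product.  This implies that $E^0BG$
is free, of the same rank as $K(n)^*BG$ (see~\cite{st:msg}), so $\theta^*$ kills
the torsion.  Finally, the modules $C$ and $E^0BG$ have the same rank by
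Theorem~\ref{thm-homeo}.  As $C$ is not free, its minimal number of generators
is strictly greater than this rank. \qed

\section{Torsion of large order}\label{sec-large}

\begin{theorem}\label{thm-large}
 Let $E$ be a Morava $E$-theory of height $n\geq2$.  Given $m\geq1$, put $q=p^m$
 and $k=2mq+1$ and $G=G(q,k+1)$.  Then $C(E,G)$ has a submodule isomorphic to
 $E^0/p^m$.
\end{theorem}

The idea is that in characteristic zero, the relations in $C$ force a certain
function to be a polynomial of degree less than $k$.  Modulo $q$, they allow a
first order deformation of degree exactly $k$.

The exponent of $G$ divides $q^2$, so we can take $v=2m$, and then $k=vq+1$.  We
write elements of $M$ as $s=(s_0,\ldots,s_k)$, and we let $h_0,\ldots,h_k$ be the
standard basis.  Choose a prime $\pri$ of $\cD$ lying over $pE^0$.  The
coefficient of $x^p$ in $[p](x)$ is nonzero modulo $p$, so in the notation of
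Section~\ref{sec-primes}, the group $\Theta_\pri$ is cyclic and $\Theta'$ has
rank $n-1\geq1$.  We fix an element $a\in\Theta'$ of order $q$.

\begin{lemma}\label{lem-omega}
 There is a function $\omega\colon M\to\Z/q$ such that
 \begin{itemize}
  \item[(a)] $\omega(js)=j\omega(s)$ for all $j\in\Z$;
  \item[(b)] if $s=s'\pmod{p^i}$ then $\omega(s)=\omega(s')\pmod{p^i}$;
  \item[(c)] $\omega(1,s_1,\ldots,s_k)=s_1\cdots s_k$.
 \end{itemize}
\end{lemma}
\begin{proof}
 By (b), it is enough to construct such a function $\Z_p^{k+1}\to\Z_p$.  Put
 $\omega(s)=s_0\prod_{j\geq1}(s_j/s_0)$ if $s_0$ is nonzero and divides every
 $s_j$, and $\omega(s)=0$ otherwise.  Then (a) and (c) are clear.  We prove (b) by
 induction on $i$, the case $i=0$ being trivial.  If $s$ is divisible by $p$ then
 so is $s'$, and we can use (a) and the inductive hypothesis.  If not, then either
 $s_0$ and $s'_0$ are both units and the claim is clear from the formula, or
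 neither is a unit and $\omega(s)=\omega(s')=0$.
\end{proof}

Put $S=(\cD/q)[\eta]/\eta^2$, and define $c\in\GG(S)$ by $x(c)=\eta$.  Then
$x(ic)=i\eta$, so $qc=0$.  As $(t-i\eta)^j=t^j-ij\eta t^{j-1}$, we have
\begin{equation}\label{eq-absorb}
 j[ic]=j[0]\qquad\text{whenever }q\text{ divides }ij.
\end{equation}
Define an additive map $\Phi\colon\N[A^*]\to\Div^+(\GG)(S)$ by
\[ \Phi[s,t]=[\omega(s)c+t_0a]. \]

\begin{lemma}\label{lem-Phi}
 The restriction of $\Phi$ to $\N[A^*]^\sigma$ is a map of $\Lambda$-semirings.
\end{lemma}
\begin{proof}
 The invariants are additively generated by the orbit sums $[s,t]T_s$, where
 $T_s=\sum_{t'\in\langle s\rangle}[0,t']$.  Such an orbit sum lies in
 $\N[\langle s\rangle\times M]$.  On this $\Lambda$-semiring, $\Phi$ is induced by
 a group homomorphism, by Lemma~\ref{lem-omega}(a).  Thus $\Phi$ preserves the
 unit and commutes with the operations $\lambda^i$ on each orbit sum.  In view of
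 the formula for $\lambda^i$ of a sum, it remains to show that $\Phi$ preserves
 the product of two orbit sums.

 Consider $[s,t]T_s$ and $[s',t']T_{s'}$, where the order $j$ of $s'$ is at most
 the order of $s$.  The image of their product and the product of their images are
 respectively
 \[ [\omega(s+s')c+(t_0+t'_0)a]\,H\qquad\text{and}\qquad
    [(\omega(s)+\omega(s'))c+(t_0+t'_0)a]\,H, \]
 where $H=\Phi(T_sT_{s'})$.  These differ by translation by $ic$, where
 $i=\omega(s+s')-\omega(s)-\omega(s')$.  As $s'$ is divisible by $q/j$,
 Lemma~\ref{lem-omega}(b) shows that $i$ is also divisible by $q/j$.  On the other
 hand, $H$ is the sum of the values of a homomorphism
 $\langle s\rangle\times\langle s'\rangle\to\langle a\rangle$.  The image is
 cyclic, so its order is at most that of $s$, so the order of the kernel is
 divisible by $j$.  Thus $H=jH'$ for some divisor $H'$, and $[ic]H=H$
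 by~\eqref{eq-absorb}.
\end{proof}

By composing $\Phi$ with the restriction map $R^+(G)\to\N[A^*]^\sigma$, we obtain
a $\cD$-algebra map $f\colon B\to S$ under which
\[ D_{\mu_t}\mapsto[t_0a],\qquad
   D_{V_s}\mapsto\sum_{j\in\Z/q}[\omega(s)c+js_0a]. \]
We write $\bar f\colon B\to\cD/\pri$ for its reduction modulo $(\pri,\eta)$.  For
$I\subseteq\{1,\ldots,k\}$ we put $s_I=h_0+\sum_{i\in I}h_i$, and for $i=0,1$ we
put $M_i=\{s\in M\mid s_0=i\}$.

\begin{lemma}\label{lem-gamma}
 Suppose that $u\in\OmCh(G)$ and that $\chi_u$ reduces to $\bar f$ modulo $\pri$.
 Then for each $s\in M_1$, the element $u(V_s)$ contains exactly one point
 $\gamma(s)$ of $\Theta_\pri$, counted with multiplicity.  Moreover, we have
 \[ \sum_I(-1)^{k-|I|}\gamma(s_I)=0. \]
\end{lemma}
\begin{proof}
 By hypothesis, the projections of $u(\mu_t)$ and $u(V_s)$ to $\N[\Theta']$ are
 $[t_0a]$ and $\sum_j[js_0a]$.  This proves the first claim.  It also shows that
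 for $h\in M_0$ we have $u(V_h)\in\N[\Theta_\pri]$ and $u(\mu_h)=[\beta(h)]$, for
 some homomorphism $\beta\colon M_0\to\Theta_\pri$.

 Write $(\Delta_h\gamma)(s)=\gamma(s+h)-\gamma(s)$.  If $h\in\ker(\beta)$ and
 $s\in M_1$, then~\eqref{eq-V} gives $u(V_s)u(V_h)=q\,u(V_{s+h})$.  The parts of
 the two sides that are supported on $\Theta_\pri$ are $[\gamma(s)]u(V_h)$ and
 $q[\gamma(s+h)]$.  Thus $u(V_h)=q[(\Delta_h\gamma)(s)]$, so $\Delta_h\gamma$ is
 constant.  It follows that the function $\gamma'=\Delta_{h_1}\gamma$ is invariant
 under translation by $\ker(\beta)$.

 As $\Theta_\pri$ is cyclic, the group $M_0/\ker(\beta)$ is cyclic, of order
 dividing $q$.  Let $T$ denote translation by a generator, acting on the functions
 $M_1/\ker(\beta)\to\Theta_\pri$.  These form a module over
 $(\Z/p^v)[T]/(T^q-1)$.  In this ring $(T-1)^q$ is divisible by $p$, so
 $(T-1)^{vq}=0$.  Each operator $\Delta_{h_i}$ with $i\geq1$ is a multiple of
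 $T-1$, and $k-1=vq$, so $\Delta_{h_2}\cdots\Delta_{h_k}\gamma'=0$.  Evaluation at
 $h_0$ gives the claimed equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-large}]
 Let $B'$ be obtained from $B$ by adjoining a point $\xi_I$ of the divisor of
 $V_{s_I}$ for each $I$.  In other words, $B'$ is the tensor product over $B$ of
 the coordinate rings of these divisors, so it is finite and free over $B$.  Put
 \[ z=x\Big(\sum_I(-1)^{k-|I|}\xi_I\Big)\in B'. \]
 Extend $f$, and thus $\bar f$, over $B'$ by sending $\xi_I$ to $\omega(s_I)c$.
 By Lemma~\ref{lem-omega}(c), this point is $c$ when $|I|=k$ and is zero
 otherwise.  Thus $f(z)=\eta$.

 We claim that for each $u\in\OmCh(G)$ there exists $g_u\in B'$ such that
 $\bar f(g_u)\neq0$ and $g_uz$ maps to zero in $B'_u$.  If $\chi_u$ does not reduce
 to $\bar f$, choose $h\in B$ on which they differ and put $g_u=h-\chi_u(h)$.
 Otherwise, Lemma~\ref{lem-gamma} applies, and we put
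 \[ g_u=\prod_I\prod_b(x(\xi_I)-x_b), \]
 where $b$ runs over the $q-1$ points of $u(V_{s_I})$ other than $\gamma(s_I)$.
 These points lie outside $\Theta_\pri$, and $\bar f$ sends $\xi_I$ to $0$, so
 $\bar f(g_u)\neq0$.  In $B'_u$ we have $g_u\,(x(\xi_I)-x_{\gamma(s_I)})=0$ for all
 $I$, and so
 \[ g_uz=g_u\,x\Big(\sum_I(-1)^{k-|I|}\gamma(s_I)\Big)=0, \]
 as claimed.

 Put $g=\prod_ug_u$.  Lemma~\ref{lem-method} gives $p^Ngz=0$.  On the other hand,
 $f(gz)=g_0\eta$ for some $g_0\in\cD\setminus\pri$.  If $r\in E^0\setminus pE^0$
 then $rg_0\notin\pri$, so $p^{m-1}rg_0$ is not divisible by $q$ in the domain
 $\cD$, so $p^{m-1}rgz\neq0$.  This means that $gz$ has finite order at least $p^m$
 after localising at the prime $pE^0$.  As $B'$ is free over $C$, the localisation
 of $C$ at $pE^0$ has an element of order exactly $p^m$.  After multiplying by a
 suitable element of $E^0\setminus pE^0$, we obtain an element of $C$ whose
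 annihilator is $p^mE^0$.
\end{proof}

\begin{remark}
 For the groups in Theorem~\ref{thm-large}, the module $C(E,G)$ is flat at a prime
 ideal of $E^0$ if and only if that ideal does not contain $p$.  Indeed,
 $p^{-1}C(E,G)$ is flat by Theorem~\ref{thm-char}, and the submodule $E^0/p^m$
 survives at all other primes.  In particular, the torsion cannot be removed by
 inverting $u_1,\ldots,u_{n-1}$.
\end{remark}

Theorems~\ref{thm-one}, \ref{thm-inexact} and~\ref{thm-large} together give the
following.

\begin{corollary}
 For a Morava $E$-theory of any height $n$ at any prime $p$, the following are
 equivalent:
 \begin{itemize}
  \item[(a)] $n=1$.
  \item[(b)] $C(E,G)$ is free over $E^0$ for every finite group $G$.
  \item[(c)] A single power of $p$ kills the torsion in $C(E,G)$ for every finite
   $p$-group $G$.
  \item[(d)] The map $C(E,G)\to E^0BG$ is an isomorphism for every finite $p$-group
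   $G$ such that $\kappa$ is a bijection. \qed
 \end{itemize}
\end{corollary}

\end{document}
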